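# Honest Confidence Intervals Under Spatial Confounding at an Unknown Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial adjustment reduces confounding bias when the exposure varies at a finer scale than the confounder, but the scale of an unmeasured confounder is unknown. I show that valid inference does not require it. Suppose that the exposure has an unconfounded Gaussian component supplying at least a fraction $1-\rho^2>0$ of its variation at each scale. The confounder may have any size, smoothness and distribution. Then the intersection of one explicit least squares interval per scale has guaranteed coverage, for every sample size and every set of locations. Under infill sampling in $d$ dimensions, consider Matérn-type fields in which the exposure has smoothness $\nu$ and the confounder has smoothness $\gamma$, both unknown. If $\gamma>\nu$, the interval has length of order $n^{-(\gamma-\nu)/(2\gamma+d)}$ and is asymptotically the shortest possible, constant included. If $\gamma\le\nu$, no honest interval shrinks. If the nugget variance is known and $\gamma>\max(\nu,d/4)$, the optimal length is of order $n^{-2(\gamma-\nu)/(4\gamma+d)}$, and this too is attained without knowing $\gamma$. An extension handles confounders that are rough but have small metric entropy.

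## 1. Introduction

Studies of air pollution and health compare people who live in different places, and those places differ in more than their air. Income, diet and access to care have geographic patterns of their own. The usual remedy is to add a spatial term to the regression, so that the pollution effect is estimated from local contrasts. The analyst must then decide how local is local enough, and how much bias remains. Both answers seem to depend on a variable that was never measured.

To state the problem, take distinct locations $s_1,\dots,s_n\in[0,1)^d$ and the model

$$
Y_i=\beta X_i+e_i,\qquad i=1,\dots,n. \tag{1}
$$

The residual $e$ contains the intercept, the unmeasured confounder and any noise, and it may depend on the exposure $X$. A confidence interval is *honest* over a class of laws if it covers $\beta$ with probability at least $1-\alpha$ under every law in the class.

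Paciorek (2010) found that spatial models reduce bias only if the exposure has unconfounded variation at a scale finer than that of the confounder. His simulations showed that the usual intervals undercover. He recommended examining the estimate over a range of scales, and left open how to reach a single conclusion. Keller and Szpiro (2020) proposed criteria for selecting a scale. Dupont, Wood and Augustin (2022) and Gilbert, Ogburn and Datta (2025) proved consistency of spatial estimators when the exposure contains nonspatial noise, and the latter again reported poor coverage.

For purely spatial exposures, Guan et al. (2023) assumed that confounding dies out at high frequencies. Under such an assumption, Datta and Stein (2025) showed that $\beta$ is estimable if the exposure is less than $d/2$ orders smoother than the confounder, and not if it is more. Huang (2026) obtained minimax rates when the spectra are known and the confounding decays at a specified rate. He also stressed that the decay cannot be tested. Engh (2026) justified normal intervals when the working covariance is asymptotically correct up to a factor and the bias is negligible. Pan (2026) bounded the bias using a benchmark covariate.

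General theory is discouraging about intervals. Over convex smoothness classes, an honest interval for a linear functional cannot become much shorter when the unknown function happens to be smooth (Low, 1997; Armstrong and Kolesár, 2018). This suggests that the smoothness of the confounder must be assumed.

I show that it can be learned, provided the confounding is imperfect. I bound the correlation between exposure and residual by some $\rho<1$ and leave the marginal law of the residual free. To my knowledge, the resulting intervals are the first under spatial confounding that are honest without any assumption on the scale of the confounder and that adapt optimally to that scale. The choice of $\rho$ affects the constant in their length but not the rate.

Several ingredients are familiar. At a single scale, a bound on the correlation of regressor and error gives a bound on bias (Cinelli and Hazlett, 2020; Kiviet, 2020). I intersect such bounds, as in Chernozhukov, Lee and Rosen (2013), invert tests in the manner of Anderson and Rubin (1949), and use local contrasts related to the differences of Datta and Stein (2025).

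Section 2 constructs the interval and proves its coverage. Section 3 determines how short an honest interval can be. Section 4 applies the results to Paciorek's two-scale model. The longer proofs are in the Appendix.

## 2. Spatial Confounding and Coverage

### 2.1 Identifiability

Model (1) is unchanged if $\beta$ is replaced by $b=\beta+\Delta$ and $e$ by $e-\Delta X$. Any class of residuals large enough to absorb $\Delta X$ therefore forces an honest interval to cover $b$, however smooth the true confounder is. This is the obstacle to adaptation.

The competing residual has a peculiar feature, however. At any scale where $e$ is small relative to $\Delta X$, the residual $e-\Delta X$ is almost an exact multiple of the exposure. To believe $b$, one must believe that the confounder copies the exposure nearly perfectly at that scale. It is enough to exclude this possibility.

### 2.2 Analytic Framework

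A *filter* is a matrix $A$ with $n$ columns and orthonormal rows, chosen from the locations alone. Fix a countable bank of filters and a set $\mathcal K$ of positive definite matrices, the candidate covariances for the exposure. For $\Sigma\in\mathcal K$, write

$$
T_A=\operatorname{tr}(A\Sigma A^T),\qquad \sigma_A^2=\|A\Sigma A^T\|,
$$

where $\|\cdot\|$ is the Euclidean or operator norm. Let $\kappa_A>0$ satisfy $T_A\ge\kappa_A\sigma_A^2$ for all $\Sigma\in\mathcal K$. Thus $\kappa_A$ is a guaranteed effective sample size.

For $0\le\rho<1$, let $\mathcal P(\rho)$ be the set of laws of $(X,e)$ that satisfy the following.

**Assumption.** For some $\Sigma\in\mathcal K$, one can write $X=X_c+X_u$, where $X_u\sim\mathcal N(0,(1-\rho^2)\Sigma)$ is independent of $(X_c,e)$, and

$$
P\{\|AX_c\|>\rho(T_A^{1/2}+t\sigma_A)\}\le e^{-t^2/2} \tag{2}
$$

for every $t>0$ and every filter in the bank.

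Nothing is assumed about the law of $e$ or its dependence on $X_c$. Gaussian concentration (Boucheron, Lugosi and Massart, 2013, Theorem 5.6) gives (2) when $X_c\sim\mathcal N(0,\rho^2\Sigma)$. The class therefore includes these cases.

1. $X=\rho Z+(1-\rho^2)^{1/2}Z'$ for independent $\mathcal N(0,\Sigma)$ vectors $Z$ and $Z'$, and $e$ is any function of $Z$ and of independent noise.
2. $X_c$ is a fixed surface with $\|AX_c\|^2\le\rho^2T_A$ for each $A$, and $e$ is any fixed surface plus noise independent of $X_u$.
3. $(X,e)$ is centered Gaussian, $\Sigma=\operatorname{Cov}(X)\in\mathcal K$, and all canonical correlations of $X$ and $e$ are at most $\rho$. I call this subclass $\mathcal G(\rho)$.

In the third case, $E(X\mid e)$ has covariance $S\preceq\rho^2\Sigma$. The remainder $X-E(X\mid e)$ is independent of $e$, and splits into independent Gaussian parts with covariances $\rho^2\Sigma-S$ and $(1-\rho^2)\Sigma$. The second part is $X_u$.

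I prove coverage over the large class $\mathcal P(\rho)$. The lower bounds apply to any interval that is honest merely over $\mathcal G(\rho)$.

### 2.3 Coverage with Unknown Scales

Choose $\alpha_A>0$ with $\sum_A\alpha_A\le\alpha$, and set

$$
r=\frac{\rho}{\sqrt{1-\rho^2}},\qquad t_A=\sqrt{2\log(3/\alpha_A)},\qquad
r_A=\frac{r+(1+r)t_A/\sqrt{\kappa_A}}{\{1-1/\kappa_A-t_A\sqrt{2/\kappa_A}\}^{1/2}}. \tag{3}
$$

Put $r_A=\infty$ if the quantity in braces is not positive. Let $\rho_A=r_A/(1+r_A^2)^{1/2}$, with $\rho_A=1$ when $r_A=\infty$.

I will use one lower tail bound repeatedly. For $W\sim\mathcal N(0,S)$ and any fixed vector $c$,

$$
P\{\|W+c\|^2<\operatorname{tr}S-t(2\|S\|\operatorname{tr}S)^{1/2}\}\le e^{-t^2/2}. \tag{4}
$$

Anderson's (1955) inequality reduces this to $c=0$, where it follows from Lemma 1 of Laurent and Massart (2000).

**Lemma 2.1.** *Under any law in $\mathcal P(\rho)$, and for any vector $v$ that is a function of $e$,*

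$$
P\{|v^TAX|>\rho_A\|v\|\,\|AX\|\}\le\alpha_A .
$$

*Proof.* We may suppose that $r_A<\infty$. The event is impossible where $v=0$, so we may also take $\|v\|=1$. Conditional on $(X_c,e)$, the vector $v$ is fixed and $X_u$ keeps its law. By (2) and the normal tail bound, except with probability $2e^{-t_A^2/2}$,

$$
|v^TAX|\le\rho(T_A^{1/2}+t_A\sigma_A)+(1-\rho^2)^{1/2}t_A\sigma_A .
$$

Let $\Pi=I-vv^T$. The matrix $\Pi A\Sigma A^T\Pi$ has norm at most $\sigma_A^2$ and trace between $T_A-\sigma_A^2$ and $T_A$. By (4), except with probability $e^{-t_A^2/2}$,

$$
\|\Pi AX\|^2\ge(1-\rho^2)\{T_A-\sigma_A^2-t_A\sigma_A(2T_A)^{1/2}\}.
$$

These bounds give $|v^TAX|\le r_A\|\Pi AX\|$, which is equivalent to $|v^TAX|\le\rho_A\|AX\|$. ∎

Now regress the filtered outcome on the filtered exposure:

$$
\hat\beta_A=\frac{(AX)^TAY}{\|AX\|^2},\qquad R_A=\|AY-\hat\beta_AAX\|.
$$

The proposed interval is

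$$
\mathcal I=\bigcap_A \mathcal I_A,\qquad \mathcal I_A=\Big[\hat\beta_A-r_A\frac{R_A}{\|AX\|},\ \hat\beta_A+r_A\frac{R_A}{\|AX\|}\Big], \tag{5}
$$

with $\mathcal I_A=\mathbb R$ when $r_A=\infty$.

**Theorem 1.** *For every $n$, every set of locations and every law in $\mathcal P(\rho)$, we have $P(\beta\in\mathcal I)\ge1-\alpha$. The length of $\mathcal I$ satisfies*

$$
|\mathcal I|\le2\inf_{A:\,r_A<\infty} r_A\frac{\|Ae\|}{\|AX\|}. \tag{6}
$$

*Proof.* If $Ae=0$, then $\hat\beta_A=\beta$. Otherwise let $\theta$ be the angle between $AX$ and $Ae$. Then

$$
|\hat\beta_A-\beta|\,\|AX\|=\|Ae\|\,|\cos\theta|,\qquad R_A=\|Ae\|\sin\theta .
$$

Hence $\beta\in\mathcal I_A$ exactly when $|\cos\theta|\le\rho_A$. Apply Lemma 2.1 with $v=Ae$ and sum over $A$. The length bound follows from $R_A\le\|Ae\|$. ∎

The theorem also supplies a single point estimate, namely the center of the shortest $\mathcal I_A$. Whenever $\beta\in\mathcal I$, its error is at most half the right side of (6).

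### 2.4 A Bank of Local Filters

For the results on length I specialize $\mathcal K$ and the bank. Let $\Sigma[f]$ be the matrix with entries $\int e^{i\omega\cdot(s_j-s_k)}f(\omega)\,d\omega$. Let $f_\nu(\omega)=(1+|\omega|^2)^{-\nu-d/2}$ be the Matérn spectral density. Fix $0<\nu_0\le\nu_1$ and $M\ge1$, and take

$$
\mathcal K=\{\Sigma:\ c\,\Sigma[f_\nu]\preceq\Sigma\preceq Mc\,\Sigma[f_\nu]\ \text{ for some }c>0,\ \nu\in[\nu_0,\nu_1]\}.
$$

The factor $M$ allows for unknown ranges, anisotropy and nonstationarity. I use

$$
\kappa_A=M^{-1}\min_{\nu\in[\nu_0,\nu_1]}\frac{\operatorname{tr}(A\Sigma[f_\nu]A^T)}{\|A\Sigma[f_\nu]A^T\|}.
$$

Fix an integer $m_0>\nu_1+d/2$ and a nonzero real smooth function $\chi$ with compact support in $(0,1)^d$. For integers $m\ge m_0$ and $L\ge1$, define

$$
\phi_{m,L}(z)=\partial_1^m\{\chi(z)\cos(Lz_1)\}.
$$

To form the filter $A(m,L,N)$, divide the domain into $N^d$ cubes of side $1/N$. In each cube, evaluate a rescaled copy of $\phi_{m,L}$ at the locations it contains, regress out polynomials of degree less than $m$, and normalize. Each cube contributes this vector as a row, unless it is zero. Take

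$$
\alpha_A=\alpha/\{m(m+1)L(L+1)N(N+1)\}.
$$

Since $\kappa_A\le n$, only finitely many filters have $r_A<\infty$.

All asymptotic statements use the following design condition.

**(D)** There are integers $q=q_n$ with $q^d=n^{1-o(1)}$ such that each of the $q^d$ grid cubes of side $1/q$ contains $(1+o(1))n/q^d$ locations, uniformly over cubes.

Regular grids satisfy (D). Independent uniform locations satisfy it almost surely, with $q^d\asymp n/\log^2n$.

**Corollary 1.** *Let $(X,e)$ have a law in $\mathcal P(\rho)$ with $\Sigma\succeq c\,\Sigma[f_\nu]$, for fixed $c>0$ and $\nu\in[\nu_0,\nu_1]$. Suppose that $e=g+\varepsilon$, where $g$ lies in a fixed Hölder ball of order $\gamma>\nu$ and $E\varepsilon\varepsilon^T\preceq\tau^2I$. Then*

$$
|\mathcal I|=O_P\big(n^{-(\gamma-\nu)/(2\gamma+d)}\big).
$$

One interval achieves this for all $\gamma>\nu$, and it remains honest when $g$ has no smoothness at all.

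An analyst unwilling to name $\rho$ can let it increase to one arbitrarily slowly. The classes $\mathcal P(\rho)$ are nested, so coverage then holds for every fixed $\rho<1$ once $n$ is large. By (3) and (6), the bound on length grows only by a factor of order $r$.

## 3. Spatial Scale and Precision

Three questions remain.

1. When can an honest interval shrink, and can any honest interval be shorter than (5)?
2. How much is gained by knowing that part of the residual is pure noise?
3. Is smoothness the only property of a confounder that can be exploited?

For the first two I consider the following *Matérn-type model*. The residual is $e=g+\varepsilon$, where $\varepsilon\sim\mathcal N(0,\tau^2I)$ is independent of $(X,g)$ and $\tau>0$. The pair $(X,g)$ is a centered stationary Gaussian field with $\operatorname{Cov}(X)\in\mathcal K$. Its spectral densities are $f_X\asymp f_\nu$ and $f_g\asymp f_\gamma$, where $\nu\in[\nu_0,\nu_1]$ and $\gamma>0$. Its cross-spectral density is $\lambda(\omega)(f_Xf_g)^{1/2}$. As $|\omega|\to\infty$,

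$$
|\omega|^{2\nu+d}f_X\to c_x,\qquad |\omega|^{2\gamma+d}f_g\to c_g,\qquad \lambda(\omega)\to\lambda_\infty\in\mathbb R .
$$

Finally, $\bar\lambda=\sup_\omega|\lambda(\omega)|<\rho$. Every bivariate Matérn field with coherence bounded away from one is of this form, for suitable $\rho$ and $\mathcal K$.

### 3.1 The Shortest Honest Interval

For $w>0$, put $F_X=c_xw^{-2\nu-d}$, $F_g=c_gw^{-2\gamma-d}$ and $\eta=\tau^2/(2\pi)^d$. Define

$$
B(w)=\lambda_\infty\Big(\frac{F_g}{F_X}\Big)^{1/2},\qquad
H(w)=r\Big\{\frac{(1-\lambda_\infty^2)F_g+\eta}{F_X}\Big\}^{1/2}.
$$

These are the rescaled bias and half-length of an interval that uses a single frequency. When $\gamma>\nu$, the functions $H\pm B$ are positive and diverge at $0$ and $\infty$. Set

$$
U_\pm=\min_{w>0}\{H(w)\pm B(w)\},\qquad \delta_n=n^{-(\gamma-\nu)/(2\gamma+d)}.
$$

**Theorem 2.** *Assume (D) and the Matérn-type model. Let $\tilde{\mathcal I}$ be any interval that is honest over $\mathcal G(\rho)$.*

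*(a) If $\gamma>\nu$, then for every $\xi>0$, with probability tending to one,*

$$
\mathcal I\subset[\beta-(U_-+\xi)\delta_n,\ \beta+(U_++\xi)\delta_n].
$$

*(b) If $\gamma>\nu$ and $-U_-<u<U_+$, then $P(\beta+u\delta_n\in\tilde{\mathcal I})\ge1-\alpha$ for all large $n$.*

*(c) If $\gamma\le\nu$, there is $c>0$ such that $P(b\in\tilde{\mathcal I})\ge1-\alpha$ for every $n$ and every $b$ with $|b-\beta|\le c$.*

*(d) If $\gamma=\nu$, then $|\mathcal I|\le2r\{(1-\lambda_\infty^2)c_g/c_x\}^{1/2}+o_P(1)$.*

By (b), any honest interval has length at least $(1-o(1))(U_-+U_+)\delta_n$ with probability at least $1-2\alpha$. This is so even for an interval designed with full knowledge of $f_X$, $f_g$, $\lambda$ and $\tau$. By (a), the interval (5) attains that length without such knowledge.

Parts (a) and (c) make Paciorek's scale principle exact: in this model, honest intervals can shrink if and only if the exposure is rougher than the confounder. The further $d/2$ orders of smoothness allowed by Datta and Stein (2025) depend on ruling out fine-scale confounding in advance. They are lost as soon as a fixed correlation, however small, is admitted at all scales.

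### 3.2 Precision with a Known Nugget

The class $\mathcal P(\rho)$ allows even the noise to be confounded. Suppose instead that $e=g+\varepsilon$, where $(X,g)$ has a law in $\mathcal P(\rho)$ and $\varepsilon\sim\mathcal N(0,\tau^2I)$ is independent of it, with $\tau>0$ known. One can then subtract the noise from $R_A^2$, as is done for confidence balls (Li, 1989; Baraud, 2004; Robins and van der Vaart, 2006). A plain union bound over scales would cost a power of $\log\log n$. The construction below avoids this by letting the slope estimates allocate the error probability.

I use the orthogonal multiwavelets of Alpert (1993) as the bank. Fix $m\ge m_0$. Let $V_j\subset\mathbb R^n$ consist of the vectors that are polynomial of degree less than $m$ on each dyadic cube of side $2^{-j}$. The $k_j$ rows of $A_j$ form an orthonormal basis of $V_{j+1}\ominus V_j$, each supported in one such cube.

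Compute $t_j$ and $r_j$ from (3), with $\alpha_j=\alpha/\{3(j+1)(j+2)\}$. Retain the levels with $2^{jd}\le n$ and $r_j<\infty$. Define

$$
D_j(b)=|\hat\beta_j-b|\,\|A_jX\|,\qquad
S_j(y)=2\{R_j^2-(k_j-1)\tau^2\}_++\tau^2(4\sqrt{k_jy}+8y).
$$

Let $\hat\jmath(b)$ be the largest retained $j$ with $D_j(b)\ge\tau2^{jd/4}$, or $0$ if there is none. Put $y_j(b)=\log(9/\alpha)+|j-\hat\jmath(b)|\log2$. The interval $\mathcal I^\tau$ is the convex hull of the values $b$ for which

$$
D_j(b)\le\tau t_j+r_j\,S_j\{y_j(b)\}^{1/2}\quad\text{at every retained level.} \tag{7}
$$

**Theorem 3.** *The interval $\mathcal I^\tau$ is honest over the class just described, for every $n$ and every set of locations. Assume further (D) and the Matérn-type model, with $\max(\nu,d/4)<\gamma<m$. Put $\delta_n'=n^{-2(\gamma-\nu)/(4\gamma+d)}$.*

*(a) $|\mathcal I^\tau|=O_P(\delta_n')$.*

*(b) For every $\xi>0$ there is $c>0$ with the following property. Any interval that is honest for $(X,g)\in\mathcal G(\rho)$ and this $\tau$ has length at least $c\delta_n'$ with probability at least $1-2\alpha-\xi$, for all large $n$.*

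Coverage requires only a lower bound on $\tau$, since excess noise can be absorbed into $g$. The bound in Theorem 2(c) persists when $\tau$ is known, because its proof changes only $g$.

### 3.3 Confounders That Are Simple but Not Smooth

Lemma 2.1 holds for any function of $e$. When testing a value $b$, one may therefore clean the residual $Y-bX$ in any way, with no correction for multiplicity.

Attach to each filter a finite nonempty set $\mathcal D_A\subset\mathbb R^n$ of candidate confounders, fixed in advance. Let $\hat z\in\mathcal D_A$ minimize $\|A(Y-bX-z)\|$, with ties broken in a fixed order, and put $v_A(b)=A(Y-bX-\hat z)$. Define $\mathcal I^{\mathcal D}$ as the convex hull of the values $b$ for which

$$
|v_A(b)^TAX|\le\rho_A\|v_A(b)\|\,\|AX\|\quad\text{for all }A .
$$

**Theorem 4.** *The interval $\mathcal I^{\mathcal D}$ is honest over $\mathcal P(\rho)$. Suppose that $X\sim\mathcal N(0,\Sigma)$ with $\Sigma\in\mathcal K$. Let $A$ satisfy $\rho_A<1$ and $\log|\mathcal D_A|\le(1-\rho_A)^2\kappa_A/512$. Then, whatever $e$ is, with probability at least $1-2\exp\{-(1-\rho_A)^2\kappa_A/256\}$,*

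$$
\sup_{b\in\mathcal I^{\mathcal D}}|b-\beta|\le\frac{4}{1-\rho_A}\min_{z\in\mathcal D_A}\frac{\|A(e-z)\|}{\|AX\|}.
$$

**Corollary 2.** *Let $\mathcal F_1,\mathcal F_2,\dots$ be classes of functions. Suppose that the $\epsilon$-covering number of $\mathcal F_i$ in the supremum norm has logarithm at most $C_i\epsilon^{-d/\gamma_i}$, for $0<\epsilon<1$. There is one choice of the sets $\mathcal D_A$ with the following property. If $X$ is Gaussian as in Theorem 4, and the hypotheses of Corollary 1 hold with the Hölder ball replaced by some $\mathcal F_i$ with $\gamma_i>\nu$, then*

$$
|\mathcal I^{\mathcal D}|=O_P\big(n^{-(\gamma_i-\nu)/(2\gamma_i+d)}\big).
$$

For example, let the confounder be a Lipschitz function of the distance to an unknown point in the unit square. A bounded class of such functions has entropy $O(1/\epsilon)$ (Kolmogorov and Tikhomirov, 1959), so $\gamma_i=2$. The interval shrinks for all $\nu<2$, including values at which the exposure is differentiable and the confounder is not.

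The use of description length follows Barron and Cover (1991). Schur and Peters (2024) exploit a related property, sparsity of the confounder in a known basis, for point estimation.

## 4. Example: An Exposure with Two Scales

In the planar model of Paciorek (2010), the exposure is a sum of two independent Matérn fields. The first has variance $\sigma_c^2$ and range $\theta_c$, and the second has variance $\sigma_u^2$ and range $\theta_u$. The confounder is $g=\beta_zZ$. Here $Z$ has variance $\sigma_z^2$, shares the correlation function of the first field, and has correlation $\rho_0$ with it. The coherence of $X$ and $g$ is at most $|\rho_0|$ in absolute value, whatever the ranges and variances. So any $\rho>|\rho_0|$ may be used, with $\mathcal K$ large enough to contain the exposure covariance.

His main simulations give every field smoothness $2$. By Theorem 2(c), no honest interval then shrinks to a point. By Theorem 2(d), the length of $\mathcal I$ is asymptotically at most

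$$
\frac{2r\,|\beta_z|\,\sigma_z}{\{\sigma_c^2+\sigma_u^2(\theta_c/\theta_u)^4\}^{1/2}},
$$

which decreases like $(\theta_u/\theta_c)^2$ as the ranges separate.

He also observed much smaller bias when the second field has an exponential covariance. In that case $\nu=1/2$ and $\gamma=2$. The optimal honest length is of order $n^{-1/4}$, and it improves to $n^{-3/10}$ if the nugget variance is known.

## 5. Discussion

An analyst who plots the estimated effect against the scale of adjustment already has most of what is needed for valid inference. The missing quantity is the ratio of residual variation to exposure variation at each scale. Once confounding is assumed imperfect, that ratio bounds the bias, and the data can certify that a scale is nearly unconfounded.

There is no conflict with the impossibility results cited in the Introduction, because the least favorable confounders in those arguments copy the exposure. Adaptation is usually rescued by restricting the unknown function, for instance through self-similarity (Giné and Nickl, 2010). Here the function is free and only its dependence on the exposure is restricted. When $\gamma>\nu$, a nonzero effect is eventually detected for every $\rho<1$. This is analogous to infinite design sensitivity in the sense of Rosenbaum (2004).

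The results have limits. The bound $\rho$ cannot be confirmed from the data, although an empty interval is evidence against it. The effect is linear and constant, the exposure is measured without error, and its unconfounded part is Gaussian. The constants in (3) are conservative, so a filter is useful only when $\kappa_A$ is well above $2t_A^2$, and I have not studied performance at moderate sample sizes. Theorem 3 gives no rate for $\gamma\le d/4$. The search in Theorem 4 can take exponential time.

## Appendix: Proofs

Throughout, $c$ and $C$ are positive constants that do not depend on $n$, and $n_Q$ is the number of locations in a cube $Q$.

### A.1 Filtered Fields

A filter is *local of order $m$ at level $N$* if each row is supported in one of the $N^d$ grid cubes and annihilates polynomials of degree less than $m$. Under (D), if $N=o(q)$, then $n_Q=(1+o(1))n/N^d$ uniformly over these cubes.

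**Lemma A.1.** *Assume (D), and let $1\le K=o(q)$. Let $A$ be local of order $m$ at level $N$. The following hold for large $n$, with constants locally uniform in $\nu>0$.*

*(a) $\|\Sigma[1_{|\omega|\le K}]\|\le(1+o(1))(2\pi)^dn$.*

*(b) $\|\Sigma[f_\nu1_{|\omega|>K}]\|\le CnK^{-2\nu-d}$.*

*(c) If $N=o(q)$ and $m>\nu+d/2$, then $\|A\Sigma[f_\nu]A^T\|\le CnN^{-2\nu-d}$.*

*(d) If $m>\nu$ and the number of rows per cube is bounded, then $\operatorname{tr}(A\Sigma[f_\nu]A^T)\le CnN^{-2\nu}$, for every $N$.*

*Proof.* For $f\ge0$, the norm $\|A\Sigma[f]A^T\|$ is the supremum of $\|Au\|^2$ over functions

$$
u(s)=\int e^{i\omega\cdot s}f(\omega)^{1/2}v(\omega)\,d\omega,\qquad \|v\|_2\le1,
$$

evaluated at the locations. Plancherel's theorem gives $\|u\|_2^2\le(2\pi)^d\sup f$ and $\|\nabla^ju\|_2^2\le C\sup|\omega|^{2j}f$.

On a cube $Q$ of side $\ell$, for $m>d/2$, the Sobolev and Bramble–Hilbert inequalities (Brenner and Scott, 2008, Chapter 4) give

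$$
\sup_Q|u|^2\le C\sum_{j=0}^m\ell^{2j-d}\|\nabla^ju\|_{L^2(Q)}^2,\qquad
\inf_{\deg P<m}\sup_Q|u-P|^2\le C\ell^{2m-d}\|\nabla^mu\|_{L^2(Q)}^2. \tag{8}
$$

(a) Let $\bar u$ equal the average of $u$ on each cube of side $1/q$. Jensen's inequality and (D) give $\sum_i|\bar u(s_i)|^2\le(1+o(1))n\|u\|_2^2$. Apply the first inequality in (8) to $u-\bar u$, using Poincaré's inequality for the term $j=0$. This gives

$$
\sum_i|u(s_i)-\bar u(s_i)|^2\le Cn\sum_{j=1}^m(K/q)^{2j}=o(n).
$$

(b) Consider the shell $2^lK<|\omega|\le2^{l+1}K$, for $l\ge0$. A grid cube of side $\ell=2^{-l}/\lceil K\rceil$ lies in one of side $1/\lceil K\rceil$, so it holds at most $CnK^{-d}$ locations. By (8), the shell contributes at most

$$
CnK^{-d}(2^lK)^d(2^lK)^{-2\nu-d}=CnK^{-2\nu-d}2^{-2\nu l}.
$$

Sum over $l$.

(c) Part (b) handles $|\omega|>N$. For $|\omega|\le N$, (8) gives

$$
\|Au\|^2\le\sum_Qn_Q\inf_P\sup_Q|u-P|^2\le CnN^{-2m}\sup_{|\omega|\le N}|\omega|^{2m}f_\nu\le CnN^{-2\nu-d}.
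$$

(d) For a row $a$ supported in $Q$, Taylor's theorem and the Cauchy–Schwarz inequality give

$$
\Big|\sum_ja_je^{i\omega\cdot s_j}\Big|\le Cn_Q^{1/2}\min(1,|\omega/N|^m). \tag{9}
$$

Hence $a^T\Sigma[f_\nu]a\le Cn_QN^{-2\nu}$. Sum over the rows. ∎

**Lemma A.2.** *Let $\phi$ be bounded and almost everywhere continuous on $[0,1)^d$, nonzero in $L^2$, and orthogonal to polynomials of degree less than $m$. Let $a_Q$ be the row built from $\phi$ as in Section 2.4. Assume (D), $N\to\infty$ and $N=o(q)$. The following hold uniformly over cubes.*

*(a) If $f$ is integrable, $|f|\le C|\omega|^{-p}$ and $|\omega|^pf\to c_f$, where $d<p<2m+d$, then*

$$
a_Q^T\Sigma[f]a_Q=nN^{-p}\{c_fJ_\phi(p)+o(1)\},\qquad J_\phi(p)=\|\phi\|_2^{-2}\int|\hat\phi(w)|^2|w|^{-p}\,dw,
$$

*with $\hat\phi(w)=\int\phi(z)e^{iw\cdot z}dz$.*

*(b) $a_Q^T\Sigma[f_\nu]a_Q\ge cnN^{-2\nu-d}$, uniformly in $\nu\in[\nu_0,\nu_1]$.*

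*Moreover, for $\phi=\phi_{m,L}$ and $0\le p\le2m$, we have $L^pJ_\phi(p)\to(2\pi)^d$ as $L\to\infty$.*

*Proof.* Take any sequence of cubes $Q$, and rescale their locations to points $z_j\in[0,1)^d$. By (D), the empirical law of the $z_j$ converges weakly to Lebesgue measure. The coefficients in the regression of $\phi$ on polynomials therefore tend to zero. It follows that, for each $w$,

$$
\psi_Q(w):=n_Q^{-1/2}\sum_ja_{Q,j}e^{iw\cdot z_j}\to\hat\phi(w)/\|\phi\|_2 .
$$

By (9), $|\psi_Q(w)|\le C\min(1,|w|^m)$. A change of variables gives

$$
a_Q^T\Sigma[f]a_Q=n_QN^d\int|\psi_Q(w)|^2f(Nw)\,dw,
$$

and (a) follows by dominated convergence. For (b), restrict the integral to $1\le|w|\le2$. There $f_\nu(Nw)\ge(3N)^{-2\nu-d}$, and the entire function $\hat\phi$ does not vanish identically.

For the last claim, let $\mathbf e_1$ be the first coordinate vector. Then

$$
|\hat\phi_{m,L}(w)|=\tfrac12|w_1|^m\,|\hat\chi(w+L\mathbf e_1)+\hat\chi(w-L\mathbf e_1)|.
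$$

We have $|w_1|^{2m}|w|^{-p}\le|w|^{2m-p}$, and $\hat\chi$ decays faster than any power. Dominated convergence around $\pm L\mathbf e_1$ therefore gives

$$
\int|\hat\phi_{m,L}|^2|w|^{-p}\,dw\sim\tfrac12L^{2m-p}\int|\hat\chi|^2 .
$$

Divide by the case $p=0$ and use Plancherel's theorem. ∎

Fix $m\ge m_0$ and $L$, and let $N\to\infty$ with $N=o(q)$. For $A=A(m,L,N)$, Lemmas A.1(c) and A.2(b) give

$$
\operatorname{tr}(A\Sigma[f_\nu]A^T)\ge cnN^{-2\nu},\qquad\kappa_A\ge cN^d,\qquad r_A\to r. \tag{10}
$$

The last limit uses $t_A^2=O(\log N)$.

The same conclusions hold for $A_j$, with $N=2^j$. To see this, choose $\phi$ to be polynomial of degree less than $m$ on each of the $2^d$ subcubes of side $1/2$. The vectors $a_Q$ are then orthonormal and lie in the row space of $A_j$, which gives the trace bound.

*Proof of Corollary 1.* Take $m\ge\max(m_0,\gamma)$, $L=1$ and $N\asymp n^{1/(2\gamma+d)}$. Taylor expansion on each cube gives $\|Ag\|^2\le CnN^{-2\gamma}$. Also $E\|A\varepsilon\|^2\le\tau^2N^d$. By (4), conditional on $X_c$, and by (10), we have $\|AX\|^2\ge cnN^{-2\nu}$ with probability tending to one. Substitute these bounds in (6). ∎

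### A.2 Proof of Theorem 2

Write $K_n=n^{1/(2\gamma+d)}$, so that $nK_n^{-2\gamma-d}=1$ and $nK_n^{-2\nu-d}=\delta_n^{-2}$. Note that $K_n=o(q)$.

*Part (a).* Fix $w>0$, $L\ge1$ and $m\ge m_0$ with $m>\gamma+d/2$. Let $A=A(m,L,N)$ with $N=\lfloor K_nw/L\rfloor$. For large $n$ it has $N^d$ rows.

By Lemma A.1(c), the Gaussian vector $(\delta_nAX,Ae)$ has a covariance matrix of bounded norm. The three quadratic forms below therefore have variance $O(N^{-d})$. Lemma A.2(a) gives their means. Writing $j_L(p)=L^pJ_{\phi_{m,L}}(p)$, we obtain, in probability,

$$
\begin{aligned}
N^{-d}\|\delta_nAX\|^2&\to F_X\,j_L(2\nu+d),\\
N^{-d}(\delta_nAX)^TAe&\to\lambda_\infty(F_XF_g)^{1/2}\,j_L(\nu+\gamma+d),\\
N^{-d}\|Ae\|^2&\to F_g\,j_L(2\gamma+d)+\tau^2 .
\end{aligned}
$$

Since $r_A\to r$, the endpoints of $(\mathcal I_A-\beta)/\delta_n$ converge in probability to constants. Each $j_L$ tends to $(2\pi)^d$ as $L\to\infty$, so these constants tend to $B(w)\pm H(w)$. Apply this with $L$ large, once at the minimizer of $H+B$ and once at the minimizer of $H-B$.

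*Part (d).* Use $A(m_0,1,N)$ with $N\asymp n^{1/(4\nu+2d)}$, and normalize the three forms by $nN^{-2\nu}$. The noise is now negligible, and the three forms share the factor $J_\phi(2\nu+d)$. Hence $R_A^2/\|AX\|^2\to(1-\lambda_\infty^2)c_g/c_x$ in probability.

*A criterion for the lower bounds.* Call a pair of random vectors $(X,V)$ *admissible* if its canonical correlations are at most $\rho$. Equivalently,

$$
2|\operatorname{Cov}(a^TX,a'^TV)|\le\rho\{\operatorname{Var}(a^TX)+\operatorname{Var}(a'^TV)\}\quad\text{for all }a,a' .
$$

This form shows that sums of independent admissible pairs are admissible.

Let $\zeta$ be an independent stationary Gaussian field with spectral density $f_\zeta$, and let $V=g-\Delta X+\zeta$. By the Cauchy–Schwarz inequality, $(X,V)$ is admissible if its coherence has modulus at most $\rho$ at every frequency. That condition reads

$$
|\lambda f_g^{1/2}-\Delta f_X^{1/2}|\le r\{(1-|\lambda|^2)f_g+f_\zeta\}^{1/2}. \tag{11}
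$$

Put $c_*=r(1-\bar\lambda^2)^{1/2}-\bar\lambda$, which is positive because $\bar\lambda<\rho$. Then (11) holds wherever

$$
|\Delta|f_X^{1/2}\le c_*f_g^{1/2}. \tag{12}
$$

If $(X,e-\Delta X)$ is admissible, the observed data also follow model (1) with slope $\beta+\Delta$ and a law in $\mathcal G(\rho)$. Honesty then forces $P(\beta+\Delta\in\tilde{\mathcal I})\ge1-\alpha$.

*Part (c).* If $\gamma\le\nu$, the ratio $f_g/f_X$ is bounded below. So (12) holds at all frequencies when $|\Delta|$ is below a fixed constant. Adding the independent pair $(0,\varepsilon)$ preserves admissibility.

*Part (b).* Let $\Delta=u\delta_n$. The continuous function $|B-u|/H$ is less than one on $(0,\infty)$, and so are its limits at both ends. Choose $\xi\in(0,1)$ such that its supremum is less than $(1-\xi)^{1/2}$. Let $\Lambda$ be a large constant. Split $X$ and $g$ into independent low and high frequency parts at $|\omega|=\Lambda K_n$.

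Let $f_\zeta=(1-\xi)(\eta/n)1_{|\omega|\le\Lambda K_n}$. By Lemma A.1(a), $\Sigma[f_\zeta]\preceq(1-\xi/2)\tau^2I$ for large $n$. We may therefore write $\varepsilon=\zeta+\varepsilon'+\varepsilon''$, with independent Gaussian terms and $\operatorname{Cov}(\varepsilon')=\xi\tau^2I/2$. It suffices to check two pairs.

The first pair is $(X^{\rm hi},\,g^{\rm hi}-\Delta X^{\rm hi}+\varepsilon')$. By Lemma A.1(b),

$$
\operatorname{Cov}(g^{\rm hi}-\Delta X^{\rm hi})\preceq C(\Lambda^{-2\gamma-d}+u^2\Lambda^{-2\nu-d})I .
$$

For large $\Lambda$ this is at most $\rho^2\operatorname{Cov}(\varepsilon')$. Since $\varepsilon'$ is independent of the other terms, the pair is admissible.

The second pair is $(X^{\rm lo},\,g^{\rm lo}-\Delta X^{\rm lo}+\zeta)$. For $|\omega|\le K_n/\Lambda$ and large $n$, we have $f_g/f_X\ge c\Lambda^{2(\gamma-\nu)}\delta_n^2$. So (12) holds there when $\Lambda$ is large. For $|\omega|=K_nw$ with $w\in[1/\Lambda,\Lambda]$, divide (11) by $\delta_nf_X^{1/2}$. The left side converges uniformly to $|B(w)-u|$. The right side converges uniformly to a limit that is at least $(1-\xi)^{1/2}H(w)$. By the choice of $\xi$, (11) holds for large $n$.

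Thus $(X,e-\Delta X)$ is admissible for large $n$. ∎

### A.3 Proof of Theorem 3

Write $x_j=\|A_jX\|$. Let $\beta_j^\circ$ and $R_j^\circ$ be the slope and residual norm computed from the noiseless outcome $\beta X+g$.

*Coverage.* By Theorem 1, except with probability $\alpha/3$, we have $|\beta_j^\circ-\beta|x_j\le r_jR_j^\circ$ for all $j$. Given $(X,g)$, the variable $(\hat\beta_j-\beta_j^\circ)x_j$ is $\mathcal N(0,\tau^2)$. So, except with probability $\alpha/3$, it is at most $\tau t_j$ in absolute value for all $j$.

The row spaces of the $A_j$ are mutually orthogonal. Hence, given $(X,g)$, each $R_j^2/\tau^2$ is independent of all the $\hat\beta_l$. It is noncentral $\chi^2$, with $k=k_j-1$ degrees of freedom and noncentrality $\mu=(R_j^\circ)^2/\tau^2$. Lemma 8.1 of Birgé (2001) states that

$$
P\{\chi^2_k(\mu)\le k+\mu-2\sqrt{(k+2\mu)y}\}\le e^{-y}.
$$

Since $2\sqrt{2\mu y}\le\mu/2+4y$, it follows that $(R_j^\circ)^2\le S_j(y)$ except with conditional probability $e^{-y}$.

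The numbers $y_j(\beta)$ depend only on $X$ and the $\hat\beta_l$, so we may take $y=y_j(\beta)$. They satisfy $\sum_je^{-y_j(\beta)}\le\alpha/3$. Outside the three exceptional events, (7) holds at $b=\beta$.

*Part (a).* Choose $j_*$ with $N_*=2^{j_*}\asymp n^{2/(4\gamma+d)}$. Since $\gamma>d/4$, we have $N_*=o(q)$. By (10), the level $j_*$ is retained for large $n$, and $r_{j_*}\to r$. Put $G=N_*^{d/4}$, so that

$$
nN_*^{-2\gamma}\asymp\delta_n'^{\,2}\,nN_*^{-2\nu}\asymp G^2 .
$$

For a large enough $C$ and all large $n$, the following hold with probability as close to one as desired:

$$
\delta_n'x_{j_*}\ge G/C,\qquad
\sum_{j\ge j_*}\big(\delta_n'^{\,2}x_j^2+\|A_jg\|^2\big)\le CG^2,
$$

$$
\max_j|\hat\beta_j-\beta_j^\circ|x_j\le G,\qquad
R_{j_*}^2-(k_{j_*}-1)\tau^2\le CG^2 .
$$

The first follows from (4) and (10). The second follows from Lemma A.1(d) and Markov's inequality. The third holds because there are only $O(\log n)$ levels. The fourth follows from Chebyshev's inequality, since $k_{j_*}\le CG^4$ and $R_{j_*}^\circ\le\|A_{j_*}g\|$.

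Work on this event, and let $|b-\beta|=\Lambda\delta_n'$ with $\Lambda\ge2$. Because $|\beta_j^\circ-\beta|x_j\le\|A_jg\|$, we have

$$
D_{j_*}(b)\ge(\Lambda/C-C)G,\qquad D_j(b)\le C\Lambda G\quad(j\ge j_*).
$$

For large $\Lambda$, the first bound gives $\hat\jmath(b)\ge j_*$. The second then gives $\hat\jmath(b)-j_*\le C\log\Lambda$. So the right side of (7) at level $j_*$ is at most $CG(\log\Lambda)^{1/2}$. Thus (7) fails for every $b$ with $\Lambda$ above a fixed constant.

*Part (b).* Let $\Delta=\pm c_1\delta_n'$, with $c_1$ small. Then (12) holds for $|\omega|\le N_*$. Set

$$
f_\zeta=r^{-2}(1+\bar\lambda/c_*)^2\Delta^2f_X\,1_{|\omega|>N_*}.
$$

Wherever (12) fails, the left side of (11) is at most $(1+\bar\lambda/c_*)|\Delta|f_X^{1/2}=rf_\zeta^{1/2}$. So (11) holds everywhere, and $(X,g-\Delta X+\zeta)$ has a law in $\mathcal G(\rho)$.

With this confounder and slope $\beta+\Delta$, the outcome is $\beta X+g+\zeta+\varepsilon$. Condition on $(X,g)$ and use $x-\log(1+x)\le x^2/2$. The Kullback–Leibler divergence of this data law from the original one is then at most

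$$
\frac{\|\Sigma[f_\zeta]\|\operatorname{tr}\Sigma[f_\zeta]}{4\tau^4}
\le C\Delta^4\,(nN_*^{-2\nu-d})(nN_*^{-2\nu})\le Cc_1^4,
$$

by Lemma A.1(b). By Pinsker's inequality, $c_1$ can be chosen so that the total variation distance is at most $\xi/2$. An honest interval then covers each of $\beta\pm c_1\delta_n'$ with probability at least $1-\alpha-\xi/2$ under the original law. ∎

### A.4 Proofs of Theorem 4 and Corollary 2

The vector $v_A(\beta)$ is a function of $e$, so Lemma 2.1 gives coverage.

For the length, put $\epsilon=(1-\rho_A)/4$ and $x=\|AX\|$. By (4), $x^2\ge T_A/4$ except with probability $e^{-\kappa_A/8}$. For a fixed unit vector $v$, we have $|v^TAX|\le\epsilon T_A^{1/2}/2$ except with probability $e^{-\epsilon^2\kappa_A/8}$. There are at most $e^{\epsilon^2\kappa_A/16}$ pairs of elements of $\mathcal D_A$. So, with the stated probability,

$$
|(AX)^TA(z-z')|\le\epsilon x\|A(z-z')\|\quad\text{for all }z,z'\in\mathcal D_A .
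$$

Let $z^\circ$ attain $E=\min_z\|A(e-z)\|$. Fix $b$ and put $h=|b-\beta|x$. The definition of $\hat z$ gives $\|v_A(b)\|\le h+E$, and hence $\|A(z^\circ-\hat z)\|\le2(h+E)$. Since

$$
v_A(b)=(\beta-b)AX+A(e-z^\circ)+A(z^\circ-\hat z),
$$

we obtain

$$
|v_A(b)^TAX|/x\ge h-E-2\epsilon(h+E).
$$

If $b$ is accepted, the left side is at most $\rho_A(h+E)$. Therefore $h(1-\rho_A)/2\le2E$, which proves Theorem 4.

For Corollary 2, let $\mathcal M_{il}$ be a smallest $2^{-l}$-net of $\mathcal F_i$, for $i,l\ge1$. Put $y_A=(1-\rho_A)^2\kappa_A/512$. Let $\mathcal D_A$ consist of $0$ and all nets with $\log|\mathcal M_{il}|+i+l\le y_A$, evaluated at the locations. If $y_A<2$, then $\mathcal D_A=\{0\}$. Otherwise $|\mathcal D_A|\le1+e^{y_A}\sum_{i,l}e^{-i-l}$. In both cases $|\mathcal D_A|\le e^{y_A}$.

Take $A=A(m_0,1,N)$ with $N\asymp n^{1/(2\gamma_i+d)}$. By (10), $y_A\ge cN^d$, so $\mathcal D_A$ contains a $CN^{-\gamma_i}$-net of $\mathcal F_i$. Thus

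$$
E\le Cn^{1/2}N^{-\gamma_i}+\|A\varepsilon\|=O_P(n^{1/2}N^{-\gamma_i}),
$$

while $x\ge cn^{1/2}N^{-\nu}$ with probability tending to one. Theorem 4 completes the proof. ∎
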